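\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\LIP}{LIP}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Leb}{\mathcal{L}^n}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}

\title{Flat scales and fibers of charts in Lipschitz differentiability spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

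\begin{document}
\maketitle

\begin{abstract}
Let $(U,\phi)$ be an $n$-dimensional chart in a Lipschitz differentiability space $(X,d,\mu)$. We show that, at almost every $x\in U$, the number of dyadic scales between $r$ and $1$ at which $X$ is far from an $n$-dimensional normed space is comparable to $\log(r^n/\mu(B(x,r)))$. In particular, if $U$ has Hausdorff dimension $n$, then at almost every point of $U$ some tangent is a normed space, although $U$ may be purely unrectifiable. The proof rests on a local product formula, which compares the measure of a ball with $r^n$ times its measure in the fiber of $\phi$ through its center. This formula holds for every finite measure with $n$ independent Alberti representations, with no doubling or density assumption.
\end{abstract}

\section{Introduction}

Cheeger \cite{Ch99} proved that a doubling metric measure space with a Poincar\'e inequality (a ``PI space'') is covered by charts in which Lipschitz functions are differentiable almost everywhere. Spaces with such charts are called Lipschitz differentiability spaces. The dimension of a chart is at most its Hausdorff dimension \cite{DMR17}, and it is natural to expect Euclidean behavior when the two agree.

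David \cite{Da15} confirmed this for Ahlfors $n$-regular spaces: at almost every point of an $n$-dimensional chart, all tangents are uniformly rectifiable and one of them is a normed space. Bate and Li \cite{BL17} showed that such a chart is $n$-rectifiable, assuming only positive and finite upper and lower $n$-densities. Bate and Weigt \cite{BW} then proved that every $n$-dimensional chart of finite $\HH^n$-measure is $n$-rectifiable. (A topological criterion for $n=2$ is due to David and Kleiner \cite{DK}.) The theorem of Bate and Weigt settles the question of rectifiability. It does not apply, however, when $\mu(B(x,r))/r^n\to0$, however slowly, and this can happen on a chart of Hausdorff dimension $n$.

Our main result covers all charts, with no assumption on the growth of the measure. Write $N_\epsilon(x,r)$ for the number of dyadic scales $s\in[r,1]$ at which $B(x,s)$ is not $\epsilon s$-close to a ball in an $n$-dimensional normed space (Definition \ref{flatdef}).

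\begin{thm}\label{main}
For each $n$ there is $\epsilon_n>0$ with the following property. Let $(U,\phi)$ be an $n$-dimensional chart in a complete Lipschitz differentiability space $(X,d,\mu)$. For $\mu$-almost every $x\in U$ and every $\epsilon\in(0,\epsilon_n]$, there is $C=C(x,\epsilon)$ such that
$$ C^{-1}\bigl(1+N_\epsilon(x,r)\bigr)\le 1+\log^+\frac{r^n}{\mu(B(x,r))}\le C\bigl(1+N_\epsilon(x,r)\bigr) $$
for all $0<r<1$.
\end{thm}

As a consequence, equality of the two dimensions is enough to produce Euclidean tangents.

\begin{cor}\label{hdim}
In Theorem \ref{main}, suppose that $U$ has Hausdorff dimension $n$. Then at almost every $x\in U$, the space $X$ has a tangent isometric to an $n$-dimensional normed space. Moreover, for every $\epsilon>0$,
$$\liminf_{m\to\infty} \frac{N_\epsilon(x,2^{-m})}{m}=0.$$
If $U$ has packing dimension $n$, the lower limit is a limit.
\end{cor}

\begin{rmk}
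At almost every point of positive upper $n$-density, Theorem \ref{main} says that each $N_\epsilon(x,\cdot)$ is bounded, so that all tangents are normed spaces. This case includes the main theorem of \cite{Da15} and is also covered by \cite{BW}. The remaining cases do occur. In Section \ref{examples} we give PI spaces satisfying the hypothesis of Corollary \ref{hdim} that are purely unrectifiable, and in which every point has a tangent that is not uniformly rectifiable.
\end{rmk}

Theorem \ref{main} is deduced from a statement about the fibers of $\phi$, which needs neither differentiability nor doubling.

\begin{thm}\label{product}
Let $\mu$ be a finite Borel measure on a complete separable metric space $X$, and let $\phi\colon X\to\R^n$ be Lipschitz. Suppose that $\mu$ has $n$ $\phi$-independent Alberti representations. Then $\mu=\int_{\R^n}\mu_y\,dy$, with $\mu_y$ concentrated on $\phi^{-1}(y)$, and for $\mu$-almost every $x$ there is $C=C(x)$ such that
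\begin{equation}\label{producteq}
C^{-1}\mu(B(x,r/C))\le r^n\mu_{\phi(x)}(B(x,r))\le C\mu(B(x,Cr))
\end{equation}
for all $0<r<1/C$.
\end{thm}

The existence of the measures $\mu_y$ amounts to $\phi_*\mu\ll\Leb$, which is due to De Philippis, Marchese and Rindler \cite{DMR17}, building on \cite{DR16}. The new assertion is \eqref{producteq}. It contains the lower density theorem of \cite{BW} as the case in which $\mu_{\phi(x)}$ has an atom at $x$. It also determines the dimension of the fiber measures and gives a converse to Eilenberg's coarea inequality (Section \ref{additional}).

\subsection{Notation and definitions}
Metric spaces are complete and separable, and measures are Borel and finite on bounded sets. The ball $B(x,r)$ is open, and $\LIP(f)$ is the Lipschitz constant of $f$. We write $|\cdot|$ for the maximum norm on $\R^n$ and for the induced distance on $\T^n=\R^n/\mathbb{Z}^n$. A \emph{tangent} of $X$ at $x$ is a pointed Gromov--Hausdorff limit of $(X,r_j^{-1}d,x)$ with $r_j\to0$.

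\begin{definition}
An \emph{$n$-dimensional chart} in $(X,d,\mu)$ is a Borel set $U$ of positive measure and a Lipschitz map $\phi\colon X\to\R^n$ such that, for each Lipschitz $f\colon X\to\R$ and almost every $x\in U$, there is a unique $df_x\in\R^n$ with
$$f(z)-f(x)=df_x\cdot(\phi(z)-\phi(x))+o(d(z,x))\quad\text{as }z\to x.$$
A \emph{Lipschitz differentiability space} is one that is covered by countably many charts, up to a null set.
\end{definition}

\begin{definition}\label{flatdef}
Let $\alpha(x,r)$ be the infimum of those $\epsilon$ for which there are an $n$-dimensional normed space $E$ and a map $f\colon B(x,r)\to E$ such that $f(x)=0$, $f$ changes distances by at most $\epsilon r$, and every point of $B_E(0,r)$ is within $\epsilon r$ of the image of $f$. Set
$$N_\epsilon(x,r)=\#\{k\ge0: 2^{-k}\ge r,\ \alpha(x,2^{-k})>\epsilon\}.$$
\end{definition}

For Alberti representations we follow \cite{BW}. A \emph{fragment} is an injective $1$-Lipschitz map $\gamma$ from a compact subset of $[0,1]$ to $X$. Fragments are metrized by the Hausdorff distance between their graphs. A \emph{cone} is a set $C(w,\theta)=\{v: v\cdot w\ge(1-\theta^2/2)|v|_2\}$ with $|w|_2=1$. Cones are \emph{independent} if every choice of one non-zero vector from each is linearly independent.

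\begin{definition}
An \emph{Alberti representation} of $\mu$ is a finite measure $\eta$ on fragments with $\mu\ll\int\HH^1|_{\operatorname{im}\gamma}\,d\eta(\gamma)$. We say that $\mu$ has $n$ \emph{$\phi$-independent} Alberti representations if the following holds on each piece of a countable Borel decomposition of $X$. There are Alberti representations $\eta_1,\dots,\eta_n$ and independent cones $C_1,\dots,C_n$ such that $(\phi\circ\gamma)'\in C_i\setminus\{0\}$ almost everywhere, for $\eta_i$-almost every $\gamma$.
\end{definition}

\subsection{Outline of the proof of Theorem \ref{main}}
Most of the work goes into Theorem \ref{product}. In Section \ref{loops} we replace the fragments by closed loops over a torus. In Section \ref{averaging} we build partitions of unity at all scales by repeatedly merging pairs of cells that are joined by loops. The local density of $\mu$ on the loops and the local mean velocity of the loops are then bounded martingales, so their increments are square summable. Since the cells are built from the loops themselves, no doubling condition is needed.

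In Section \ref{comparing} we deduce that two neighboring fibers, blurred at scale $r$, can be matched by moving mass a distance $O(r)$, with errors that are square summable over the scales. In Section \ref{productproof} these matchings are assembled into a Markov chain that locates a $\mu$-random point one scale at a time. Its $\phi$-increments are so close to fair coin tosses that a change of measure makes them exactly fair. This gives \eqref{producteq}.

Section \ref{mainproof} contains the proof of Theorem \ref{main}. Blow-ups of a chart are Lipschitz quotient maps \cite{Da15,Sc16}, and even metric submersions \cite{CKS16}. A scale that is not flat therefore contains two separated points in almost the same fiber, and each such splitting costs the fiber measure a fixed fraction of its mass.

Several ideas come from elsewhere. Monotone quantities along the heat flow were used for transverse families of tubes by Bennett, Carbery and Tao \cite{BCT06}. De Philippis, Gennaioli, Pigati and Rindler \cite{DGPR} use entropy along the heat flow to estimate Euclidean measures satisfying a divergence constraint, and Section \ref{averaging} may be viewed as a discrete, metric relative of that method. The change of measure follows Kakutani \cite{Ka48}. The counting of scales by martingales is modeled on arguments for mean porous measures, as in \cite{Sh12}.

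\section{Closing up fragments}\label{loops}

We start from the following refinement of Alberti representations.

\begin{lemma}[{\cite[Corollary 5.9]{Ba15}, in the form of \cite[Lemma 2.7]{BW}}]\label{refine}
Let $\mu$ and $\phi$ be as in Theorem \ref{product}. Then $X$ is a countable union of Borel sets $X'$, each with a constant $\tau$ such that the following holds. For every $\theta>0$, $X'$ is a finite union of Borel sets, on each of which there are a matrix $P$ with unit columns $w_1,\dots,w_n$ and Alberti representations $\eta_1,\dots,\eta_n$ of $\mu$ with these properties: $\|P^{-1}\|\le\tau$, and for $\eta_i$-almost every $\gamma$ and all $t<t'$ in its domain, $\phi(\gamma(t'))-\phi(\gamma(t))$ lies in $C(w_i,\theta)$ and has length at least $(t'-t)/\tau$.
\end{lemma}

\begin{definition}
Let $M=\mathcal{C}\times\T^n$, where $\mathcal{C}$ is a compact convex subset of a Banach space. Give $M$ the maximum metric, and let $\phi\colon M\to\T^n$ be the projection. An \emph{$i$-loop} is a $1$-Lipschitz map $\gamma\colon\T\to M$ with
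$$\phi_i(\gamma(t))=t\quad\text{and}\quad|(\phi\circ\gamma)'-e_i|\le \tfrac1{20n}\ \text{ a.e.}$$
A \emph{model} is a probability measure $\mu$ on $M$ together with finite measures $\eta_i$ on $i$-loops, $1\le i\le n$, such that $\mu\le\mu_i$ for each $i$. Here $\hat\mu_i=\eta_i\times dt$, and $\mu_i$ is the image of $\hat\mu_i$ under $(\gamma,t)\mapsto\gamma(t)$.
\end{definition}

\begin{lemma}\label{model}
In Theorem \ref{product}, almost all of $X$ is covered by countably many compact sets $K_0$ of the following kind. After composing $\phi$ with an invertible linear map, $\diam\phi(K_0)\le1/4$, and there is a bi-Lipschitz embedding of $K_0$ into some $M$ that carries $\phi \bmod\mathbb{Z}^n$ to the projection and $\mu|_{K_0}/\mu(K_0)$ to the measure of a model.
\end{lemma}

\begin{proof}
Apply Lemma \ref{refine} with $\theta$ small in terms of $\tau$ and $n$. On one of the resulting pieces, replace $\phi$ by $P^{-1}\phi$. There is then a constant $L$ such that, on the fragments of $\eta_i$, each increment $u=\phi(\gamma(t'))-\phi(\gamma(t))$ with $t<t'$ satisfies
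$$d(\gamma(t),\gamma(t'))\le Lu_i,\qquad |u_j|\le \frac{u_i}{20n}\quad(j\neq i).$$
Cover almost all of the piece by compact sets $K_0$ with $\diam\phi(K_0)\le1/4$. Embed $(K_0,d/L)$ isometrically in $\ell^\infty$, and let $\mathcal{C}$ be its closed convex hull. Together with $\phi$, this gives a bi-Lipschitz embedding of $K_0$ in $M$.

Intersect each fragment of $\eta_i$ with $K_0$, discard it if it becomes empty, and parametrize it by $\phi_i$. Extend it affinely across the complementary arcs in $\T$, interpolating the coordinates $\phi_j$, $j\ne i$, as real numbers. The arc that closes it up has length at least $3/4$, so the result is an $i$-loop. These operations are Borel, and the resulting measures satisfy $\mu|_{K_0}\ll\mu_i$. Finally, pass to compact subsets of $K_0$ on which the densities are bounded, and multiply the $\eta_i$ by a large constant.
\end{proof}

\section{Averaging along loops}\label{averaging}

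In this section and the next we fix a model, and $C,c>0$ denote constants depending only on $n$. Put $\delta=1/(2n)$, and let $\Lambda$ be the least power of $2$ with $\delta\Lambda\ge15$. Fix an integer $N\geq1$ and a dyadic number $\rho_1\le2^{-7}$, and let $\rho_k=\rho_1\Lambda^{1-k}$.

We construct finite Borel partitions of unity $\{\psi_w\}_{w\in W_k}$ on $M$, for $k=N,N-1,\dots,0$, whose \emph{cells} $S_w=\{\psi_w>0\}$ are non-empty and have diameter at most $\delta\rho_k$. For $k=N$, take the indicators of a sufficiently fine Borel partition. Suppose that $W_k$ is given. For $w,w'\in W_k$, define
\begin{gather*}
m(w)=\int\psi_w\,d\mu,\qquad m_i(w)=\int\psi_w\,d\mu_i,\qquad p_i(w)=\frac{m(w)}{m_i(w)}\in[0,1],\\
v_i(w)=\frac1{m_i(w)}\int\psi_w(\gamma(t))\,(\phi\circ\gamma)'(t)\,d\hat\mu_i,\\
J_i(w,w')=\frac1{28\rho_k}\int_{-14\rho_k}^{14\rho_k}\int\psi_w(\gamma(t))\,\psi_{w'}(\gamma(t+s))\,d\hat\mu_i\,ds.
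\end{gather*}
If $m_i(w)=0$, set $p_i(w)=0$ and $v_i(w)=e_i$. The matrix $J_i$ is symmetric, and $\sum_{w'}J_i(w,w')=m_i(w)$.

Define transition probabilities from $W_k$ to the set of symbols $u=(i,\{w,w'\})$ by
$$q\bigl(w,(i,\{w,w'\})\bigr)=\frac{J_i(w,w')}{n\,m_i(w)}.$$
If $m_i(w)=0$, put instead $q(w,(i,\{w\}))=1/n$. All other transitions have probability zero. Let $W_{k-1}$ consist of the symbols that can be reached, and set $\psi_u=\sum_wq(w,u)\psi_w$. Then $S_u=S_w\cup S_{w'}$ has diameter at most $(2\delta+14)\rho_k\le\delta\rho_{k-1}$, as required.

Now enlarge the finite measure space of $\hat\mu_i$ by random labels. Given $(\gamma,t)$, choose $\bw_N=w$ with probability $\psi_w(\gamma(t))$, and then choose each $\bw_{k-1}$ from $\bw_k$ according to $q$. Write $\E_i$ for the integral on this space. Given $(\gamma,t)$, the probability that $\bw_k=w$ is $\psi_w(\gamma(t))$. Put
$$p_{i,k}=p_i(\bw_k),\quad v_{i,k}=v_i(\bw_k)\qquad(0\le k\le N),$$
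and $p_{i,N+1}=\frac{d\mu}{d\mu_i}(\gamma(t))$, $v_{i,N+1}=(\phi\circ\gamma)'(t)$. These are bounded martingales for the filtration $\sigma(\bw_0,\dots,\bw_k)$, completed by the full $\sigma$-algebra at time $N+1$. Let
$$D_{i,k}=\bigl(\sqrt{p_{i,k}}-\sqrt{p_{i,k-1}}\bigr)^2+|v_{i,k}-v_{i,k-1}|^2.$$
Since $a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$, the integral $\E_iD_{i,k}$ is at most the $k$th increment of $\E_i[p_{i,k}\log p_{i,k}+|v_{i,k}|_2^2]$. Therefore
\begin{equation}\label{energy}
\sum_{k=1}^{N+1}\E_iD_{i,k}\le C\mu_i(M).
\end{equation}

For $1\le k\le N$ and $w,w'\in W_k$, define the errors
\begin{align*}
s_i(w,w')&=\bigl(\sqrt{p_i(w)}-\sqrt{p_i(w')}\bigr)^2+\min\{p_i(w),p_i(w')\}\sum_{j=1}^n|v_j(w)-v_j(w')|^2,\\
\beta(w)&=\sum_i\sum_{w'}J_i(w,w')s_i(w,w')+\sum_i\sum_{h=k}^N\Lambda^{k-h}\,\E_i[D_{i,h+1};\,\bw_k=w].
\end{align*}

\begin{lemma}\label{summable}
We have $\sum_{k=1}^N\sum_{w\in W_k}\beta(w)\le C\sum_i\mu_i(M)$.
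\end{lemma}

\begin{proof}
The second term of $\beta$ is handled by \eqref{energy}. For the first, let $w\ne w'$ with $J_i(w,w')>0$, and let $u=(i,\{w,w'\})$. Under $\E_j$, the event $\{\bw_k=w,\ \bw_{k-1}=u\}$ has mass $m_j(w)J_i(w,w')/(n\,m_i(w))$. This equals $J_i(w,w')/n$ when $j=i$, and is at least $p_i(w)J_i(w,w')/n$ for every $j$. The same holds with $w$ and $w'$ exchanged. Comparing the values at $w$ and at $w'$ with those at $u$, we get
$$J_i(w,w')s_i(w,w')\le2n\sum_j\E_j[D_{j,k};\,\bw_{k-1}=u].$$
Sum over $i,w,w',k$ and use \eqref{energy}.
\end{proof}

The next lemma says that, when tested against a Lipschitz function, density and velocity are nearly constant on a cell.

\begin{lemma}\label{covariance}
Let $\Phi\colon M\to\R^n$ be Lipschitz, and let $w\in W_k$ with $1\le k\le N$. Then both
$$\Bigl|\int\psi_w\Phi\,d\mu-p_i(w)\int\psi_w\Phi\,d\mu_i\Bigr|$$
and
$$p_i(w)\Bigl|\int\psi_w(\gamma(t))\,\bigl((\phi\circ\gamma)'(t)-v_i(w)\bigr)\cdot\Phi(\gamma(t))\,d\hat\mu_i\Bigr|$$
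are at most $C\rho_k\LIP(\Phi)\sqrt{m(w)\beta(w)}$.
\end{lemma}

\begin{proof}
Let $\Phi_h$ be the martingale with final value $\Phi(\gamma(t))$. Both $\Phi_h$ and $\Phi_{h+1}$ are averages of values of $\Phi$ on $S_{\bw_h}$, so $|\Phi_{h+1}-\Phi_h|\le\rho_h\LIP(\Phi)$. By orthogonality of martingale increments, the first quantity equals
$$\Bigl|\sum_{h=k}^N\E_i\bigl[(p_{i,h+1}-p_{i,h})(\Phi_{h+1}-\Phi_h);\,\bw_k=w\bigr]\Bigr|.$$
The second has the same form, with $p_i(w)(v_{i,h+1}-v_{i,h})$ in place of $p_{i,h+1}-p_{i,h}$.

Put $d_h=\E_i[D_{i,h+1};\,\bw_k=w]$. We have $\E_i[p_{i,h};\,\bw_k=w]=m(w)$ for $h\ge k$, and $p_i(w)^2m_i(w)\le m(w)$. Hence Cauchy--Schwarz gives
\begin{align*}
\E_i\bigl[|p_{i,h+1}-p_{i,h}|;\,\bw_k=w\bigr]&\le2\sqrt{m(w)d_h},\\
p_i(w)\,\E_i\bigl[|v_{i,h+1}-v_{i,h}|;\,\bw_k=w\bigr]&\le\sqrt{m(w)d_h}.
\end{align*}
Finally, $\sum_h\rho_h\sqrt{d_h}\le C\rho_k\bigl(\sum_h\Lambda^{k-h}d_h\bigr)^{1/2}\le C\rho_k\sqrt{\beta(w)}$.
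\end{proof}

\section{Comparing neighboring fibers}\label{comparing}

For $k=7,8,\dots$ in turn, list each of the vectors $2^{-k}e_1,\dots,2^{-k}e_n$ three times. Call the resulting sequence $a_1,a_2,\dots$, and put $r_l=|a_l|$. Let $G_l$ be the density of
$$Z_l=\sum_{h\ge l}\xi_ha_h,$$
where the $\xi_h$ are independent fair signs. Each coordinate of $Z_l$, and of $Z_{l+1}$, is a sum of three independent variables, each uniform on $[-r_l,r_l]$ or on $[-2r_l,2r_l]$. So for $G\in\{G_l,G_{l+1}\}$ and $r=r_l$,
\begin{equation}\label{spline}
\begin{gathered}
G(z)=0\ \text{ if }|z|\ge6r,\qquad G(z)\ge cr^{-n}\ \text{ if }|z|\le2r,\\
G+r|\nabla G|+r^2\LIP(\nabla G)\le Cr^{-n}.
\end{gathered}
\end{equation}
We regard these as functions on $\T^n$. The goal of this section is the following result. It says that the sign $\xi_l$ can be almost completely hidden by moving a point a distance $O(r_l)$.

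\begin{prop}\label{hide}
There are $C_0=C_0(n)$ and numbers $\kappa_l$ with $\sum_l\kappa_l<\infty$ such that the following holds for each $l$. Let $\bx$ have law $\mu$ and be independent of $(Z_{l+1},\xi_l)$, and put $\by=\phi(\bx)+Z_{l+1}+\xi_la_l$. On an extension of the probability space there is a random point $\bx'\in M$ such that $(\bx',\by)$ has the same law as $(\bx,\by)$, $d(\bx,\bx')\le C_0r_l$, and
\begin{equation}\label{hideeq}
\E\bigl[\E[\xi_l\mid\bx',\by]^2\bigr]\le\kappa_l.
\end{equation}
\end{prop}

For the next three lemmas, fix $1\le k\le N$, an index $l$ with $r_l=\rho_k$, and $y\in\T^n$. Write $\rho=\rho_k$, $W=W_k$ and $a_l=\rho e$, where $e$ is a basis vector. The two blurred fibers are
$$\nu^\pm(w)=\rho^n\int\psi_w(x)\,G_{l+1}(y\mp a_l-\phi(x))\,d\mu(x),$$
and we put $\nu=\min\{\nu^+,\nu^-\}$. Make $W$ a graph by joining $w$ to $w'$ when $\dist(S_w,S_{w'})\le14\rho$. This includes all pairs with $J_i(w,w')>0$. For $f\colon W\to\R$, let $f^{[t]}(w)$ and $\osc_tf(w)$ be the maximum and the oscillation of $f$ on the closed graph ball of radius $t$ about $w$.

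For $0\le i\le n$, let $V_i$ be the set of $w\in W$ such that every $x\in S_w$ satisfies
$$|\phi_j(x)-y_j|\le2i\delta\rho\quad(j\le i),\qquad|\phi_j(x)-y_j|\le(8+2i\delta)\rho\quad(j>i).$$
Since $2n\delta=1$, \eqref{spline} gives
\begin{equation}\label{central}
m\le C\nu\quad\text{on }V_n.
\end{equation}
Let $\beta_y$ be the sum of $\beta(w)$ over all $w\in W$ such that $|\phi-y|\le9\rho$ on $S_w$. These $w$ include every element of every $V_i$.

\begin{lemma}\label{center}
If $f\colon W\to[0,2]$, then $\sum_{V_0}fm\le C\sum_{V_n}f^{[n]}m+C\beta_y$.
\end{lemma}

\begin{proof}
Let $w\in V_{i-1}$, and let $\gamma$ be an $i$-loop with $\gamma(t)\in S_w$. If $|t'-y_i|\le\delta\rho$, then $|t'-t|\le10\rho$. So the coordinates of $\phi\circ\gamma$ other than the $i$th change by at most $\delta\rho$ between $t$ and $t'$, and every cell containing $\gamma(t')$ is indexed by an element of $V_i$. Thus
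$$\sum_{w'\in V_i}J_i(w,w')\ge\frac{\delta}{14}\,m_i(w).$$
Since $m=p_im_i$ and $p_i(w)\le2p_i(w')+2s_i(w,w')$, it follows that
$$f(w)m(w)\le C\sum_{w'\in V_i}J_i(w,w')\bigl(f^{[1]}(w')p_i(w')+s_i(w,w')\bigr).$$
Summing over $w$ gives $\sum_{V_{i-1}}fm\le C\sum_{V_i}f^{[1]}m+C\beta_y$. Apply this for $i=1,\dots,n$ in turn.
\end{proof}

\begin{lemma}\label{linear}
There is a positive integer $A=A(n)$ such that, for all $g\colon W\to[-1,1]$,
$$\sum g\,(\nu^+-\nu^-)\le A\sum\nu\osc_{n+1}g+\frac12\sum\nu g^2+A\beta_y.$$
\end{lemma}

\begin{proof}
Let $H(z)=\rho^n\int_{-\rho}^\rho G_{l+1}(y+se-z)\,ds$ and $\Phi=(\nabla H)\circ\phi$. Then
$$\nu^+(w)-\nu^-(w)=\int\psi_w\,e\cdot\Phi\,d\mu.$$
By \eqref{spline}, $|\Phi|\le C$ and $\LIP(\Phi)\le C/\rho$. Also $H(z)=0$ for $|z-y|\ge7\rho$, so $\Phi$ vanishes on $S_w$ unless $w\in V_0$.

Since $|v_i(w)-e_i|\le1/(20n)$, we can write $e=\sum_ic_i(w)v_i(w)$, where the $c_i(w)$ are bounded Lipschitz functions of $(v_1(w),\dots,v_n(w))$. Put $\dot H(\gamma,t)=\frac{d}{dt}H(\phi(\gamma(t)))$. The two estimates of Lemma \ref{covariance} give
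$$\nu^+(w)-\nu^-(w)=\sum_ic_i(w)p_i(w)\int\psi_w(\gamma(t))\,\dot H\,d\hat\mu_i+O\bigl(1_{V_0}(w)\sqrt{m(w)\beta(w)}\bigr).$$
Let $u_i=gc_ip_i$ and $F_i=\sum_wu_i(w)\psi_w$. Multiplying by $g$ and summing,
\begin{equation}\label{step1}
\sum g\,(\nu^+-\nu^-)\le\sum_i\int F_i(\gamma(t))\,\dot H\,d\hat\mu_i+C\sum_{V_0}|g|\sqrt{m\beta}.
\end{equation}

On an $i$-loop, $\dot H$ is bounded by $C$, has integral zero, and vanishes off the arc $|t-y_i|\le7\rho$. We may therefore subtract from $F_i\circ\gamma$ its mean over this arc. Since
$$F_i(x)-F_i(x')=\sum_{w,w'}\psi_w(x)\psi_{w'}(x')\bigl(u_i(w)-u_i(w')\bigr),$$
we obtain
\begin{equation}\label{step2}
\Bigl|\int F_i(\gamma(t))\,\dot H\,d\hat\mu_i\Bigr|\le C\sum_{w\in V_0}\sum_{w'}J_i(w,w')\,|u_i(w)-u_i(w')|.
\end{equation}
Abbreviate $p=p_i(w)$, $p'=p_i(w')$ and $s=s_i(w,w')$. Then
$$p'\le2p+2s,\qquad|p-p'|\le2\sqrt{ps}+s,\qquad\min\{p,p'\}\,|c_i(w)-c_i(w')|\le C\sqrt{ps}.$$
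Consequently
$$|u_i(w)-u_i(w')|\le C\bigl(p\,|g(w)-g(w')|+|g(w)|\sqrt{ps}+s\bigr).$$
Insert this in \eqref{step2}, and use $\sum_{w'}J_i(w,w')p=m(w)$ and Cauchy--Schwarz. Together with \eqref{step1}, this gives, for every $\tau\in(0,1)$,
\begin{align*}
\sum g\,(\nu^+-\nu^-)&\le C\sum_{V_0}\bigl(m\osc_1g+|g|\sqrt{m\beta}+\beta\bigr)\\
&\le C\sum_{V_0}m\,(\osc_1g+\tau g^2)+C\tau^{-1}\beta_y.
\end{align*}
Apply Lemma \ref{center} to $\osc_1g$ and to $g^2$, noting that $(\osc_1g)^{[n]}\le\osc_{n+1}g$ and $(g^2)^{[n]}\le g^2+2\osc_{n+1}g$. Then use \eqref{central}, and choose $\tau=\tau(n)$ small.
\end{proof}

For non-negative functions $a,b$ on $W$, let
$$\chi(a,b)=\sum\frac{(a-b)^2}{a+b}=\max_{|g|\le1}\Bigl[\sum(2g-g^2)a-\sum(2g+g^2)b\Bigr],$$
with $0/0=0$. Put $R=2A(n+1)$. Let $\mathcal{T}$ be the set of stochastic matrices $T$ on $W$ such that $T(w,w')=0$ whenever the graph distance from $w$ to $w'$ exceeds $R$.

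\begin{lemma}\label{transport}
There is $T\in\mathcal{T}$ with $\chi(\nu^+T,\nu^-)\le2A\beta_y$.
\end{lemma}

\begin{proof}
The expression being maximized is concave in $g$ and affine in $T$. By the minimax theorem, we may choose $T$ after $g$. Let $g_0(w)$ be the minimum of $g$ on the graph ball of radius $R$ about $w$, and let $T$ send $w$ to a point where it is attained. We must show that
\begin{equation}\label{dual}
\sum(2g_0-g_0^2)\nu^+-\sum(2g+g^2)\nu^-\le2A\beta_y.
\end{equation}
For $0\le j\le2A$, let $g_j=g_0^{[j(n+1)]}$. Then $g_0\le g_1\le\dots\le g_{2A}\le g$, so $g_j^2\le g_0^2+g^2$. Moreover $\osc_{n+1}g_j\le g_{j+1}-g_{j-1}$ for $0<j<2A$. Let $\nu_t=(1-t/A)\nu^++(t/A)\nu^-$, so that $\nu_t\geq\nu$. For $t=0,\dots,A-1$, Lemma \ref{linear} gives
\begin{align*}
\sum g_{2t}\nu_t-\sum g_{2t+2}\nu_{t+1}&\le\frac1A\sum g_{2t+1}(\nu^+-\nu^-)-\sum\nu\,(g_{2t+2}-g_{2t})\\
&\le\frac1{2A}\sum\nu\,(g_0^2+g^2)+\beta_y.
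\end{align*}
Summing over $t$ and using $g_{2A}\le g$, we obtain
$$\sum g_0\nu^+-\sum g\nu^-\le\frac12\sum g_0^2\nu^++\frac12\sum g^2\nu^-+A\beta_y,$$
which is \eqref{dual}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hide}]
Let $r_l=\rho_k$ as above. The quantity $\chi(\nu^+T,\nu^-)$ is jointly continuous in $(y,T)$, so it has a minimizer $T_y\in\mathcal{T}$ that is a Borel function of $y$. Choose a random label $\bw\in W_k$ with probabilities $\psi_w(\bx)$. If $\xi_l=+1$, move this label once according to $T_{\by}$.

Given $\xi_l=+1$, the pair $(\bw,\by)$ has density $\rho^{-n}\nu^+T_y$. Given $\xi_l=-1$, it has density $\rho^{-n}\nu^-$. Therefore, by Lemma \ref{transport},
$$\E\bigl[\E[\xi_l\mid\bw,\by]^2\bigr]=\frac1{2\rho^n}\int\chi(\nu^+T_y,\nu^-)\,dy\le\frac{A}{\rho^n}\int\beta_y\,dy\le C\sum_{w\in W_k}\beta(w).$$
Now draw $\bx'$ from the conditional law of $\bx$ given $(\bw,\by)$, conditionally independently of everything else. Then $(\bx',\by)$ has the law of $(\bx,\by)$. Both $\bx$ and $\bx'$ lie within $15R\rho$ of $S_{\bw}$, so $d(\bx,\bx')\le C_0\rho$ with $C_0=30R+1$. By Jensen's inequality, the bound above persists with $\bx'$ in place of $\bw$.

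Let $\kappa_l^*$ be the infimum of the left side of \eqref{hideeq} over all $\bx'$ satisfying the other two requirements. It does not depend on $N$. Each scale corresponds to $3n$ values of $l$. So by Lemma \ref{summable}, the sum of $\kappa^*_l$ over the $l$ with $r_l\in\{\rho_1,\dots,\rho_N\}$ is bounded independently of $N$. Finitely many choices of $\rho_1$ account for all $l$. Thus $\sum_l\kappa_l^*<\infty$, and we take $\kappa_l=\kappa_l^*+2^{-l}$.
\end{proof}

\section{Proof of Theorem \ref{product}}\label{productproof}

We first prove a uniform version of the theorem, which is also needed in Section \ref{mainproof}.

\begin{prop}\label{uniform}
Under the hypotheses of Theorem \ref{product}, $\phi_*\mu\ll\Leb$, so that $\mu=\int\mu_y\,dy$. Almost all of $X$ is covered by countably many compact sets $K$, each with a constant $C_K$ and a Borel family $(\sigma_y)_{y\in\R^n}$ of finite measures on $X$, such that for almost every $y$, all $z\in K$ and all $0<r<1/C_K$,
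\begin{align}
\mu_y(K\cap B(z,r))&\le C_Kr^{-n}\mu(B(z,C_Kr)),\label{upper}\\
\mu(K\cap B(z,r))&\le C_Kr^n\sigma_y(B(z,C_Kr))\quad\text{if }|y-\phi(z)|\le r.\label{lower}
\end{align}
\end{prop}

\begin{proof}
By Lemma \ref{model}, it suffices to prove this in a model. Indeed, the linear change of coordinates and the bi-Lipschitz embedding only affect constants. Measures $\sigma_y$ on $M$ can be pushed to $K_0$ by a Borel nearest-point map, which at most doubles distances to points of $K_0$.

\emph{The chain.} Let $\pi_l$ be the law of $(\bx,\phi(\bx)+Z_l)$, where $\bx$ has law $\mu$ and is independent of $Z_l$. In Proposition \ref{hide}, the pairs $(\bx',\by)$ and $(\bx,\by-\xi_la_l)$ form a coupling of $\pi_l$ and $\pi_{l+1}$. Let $\PP$ be the law of the Markov chain $(\bx_l,\by_l)_{l\ge1}$ with these consecutive couplings, and let $(\mathcal{F}_l)$ be its filtration. Thus
\begin{equation}\label{steps}
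\by_{l+1}=\by_l-\xi_la_l,\qquad d(\bx_l,\bx_{l+1})\le C_0r_l,
\end{equation}
where $\xi_l$ now denotes the sign determined by the first equation. The chain converges to a limit $(\bx_\infty,\by_\infty)$, and $d(\bx_l,\bx_\infty)\le C_1r_l$ with $C_1=6nC_0$. Under $\PP$, each $\bx_l$ and $\bx_\infty$ has law $\mu$, and $\by_\infty=\phi(\bx_\infty)$.

The sign $\xi_l$ is independent of $(\bx_{l+1},\by_{l+1})$, and hence, by the Markov property, of the whole chain from time $l+1$ on. It follows that $\by_l-\by_\infty$ has density $G_l$ and is independent of $\bx_\infty$. In the forward direction, the bias $g_l=\E[\xi_l\mid\mathcal{F}_l]$ is a Borel function of $(\bx_l,\by_l)$ with values in $[-1,1]$, and $\sum_l\E g_l^2<\infty$ by \eqref{hideeq}.

\emph{The change of measure.} Define a second law $\QQ$, with the same initial distribution, as follows. Given $\mathcal{F}_l$, the sign $\xi_l$ is fair. Given also $\xi_l$, the next state has the same conditional law as under $\PP$, where we use a version for which \eqref{steps} always holds. Under $\QQ$, the increment $\by_l-\by_\infty$ has density $G_l$ and is independent of $\mathcal{F}_l$. Moreover,
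$$\PP=L_l\QQ\ \text{ on }\mathcal{F}_l,\qquad L_l=\prod_{h<l}(1+\xi_hg_h).$$
Under $\PP$, almost surely every factor is positive and $\sum g_h^2<\infty$. The series $\sum\xi_hg_h=\sum(\xi_h-g_h)g_h+\sum g_h^2$ also converges, since its first part is an $L^2$-bounded martingale. Hence $L_l$ converges $\PP$-almost surely to a limit in $(0,\infty)$, and the events
$$\mathcal{G}_\lambda=\{\lambda^{-1}\le L_l\le\lambda\text{ for all }l\}$$
increase to an event of full $\PP$-measure. We have $\PP(\mathcal{A}\cap\mathcal{G}_\lambda)\le\lambda\QQ(\mathcal{A})$ for $\mathcal{A}\in\bigcup_l\mathcal{F}_l$, and so for all events $\mathcal{A}$ by the monotone class theorem.

By \eqref{spline}, there is $c_0\in(0,1)$ with $\PP(|\by_l-\by_\infty|\le r_l)\ge c_0$ for all $l$. The sets
$$K_\lambda=\{x:\PP(\mathcal{G}_\lambda\mid\bx_\infty=x)\ge1-c_0/2\}$$
cover $\mu$-almost all of $M$. Let $K$ be any compact subset of some $K_\lambda$. Under $\QQ$, the law of $\by_\infty$ is absolutely continuous, so we may write the $\QQ$-law of $(\bx_\infty,\by_\infty)$ as $\sigma_y(dx)\,dy$.

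\emph{The two inequalities.} Fix $B=B(z,r)$ with $r\le2^{-8}$. Choose $l$ with $2r\le r_l<4r$, and let $B'=B(z,r+C_1r_l)$. For a Borel set $Y\subseteq\T^n$,
\begin{align*}
\mu(K\cap B\cap\phi^{-1}(Y))&\le2\,\PP(\bx_\infty\in B,\ \by_\infty\in Y,\ \mathcal{G}_\lambda)\\
&\le2\lambda\,\QQ(\bx_l\in B',\ L_l\ge\lambda^{-1},\ \by_\infty\in Y)\\
&\le C\lambda r^{-n}\Leb(Y)\,\QQ(\bx_l\in B',\ L_l\ge\lambda^{-1})\\
&\le C\lambda^2r^{-n}\Leb(Y)\,\mu(B').
\end{align*}
This proves $\phi_*\mu\ll\Leb$, and \eqref{upper} for almost every $y$.

Next, $\bx_l\in B'$ implies $\bx_\infty\in B(z,r+2C_1r_l)$. So for almost every $y$ with $|y-\phi(z)|\le r$,
\begin{align*}
\sigma_y(B(z,r+2C_1r_l))&\ge\E_{\QQ}\bigl[G_l(\by_l-y);\ \bx_l\in B'\bigr]\\
&\ge cr^{-n}\,\QQ(\bx_l\in B',\ |\by_l-y|\le2r_l)\\
&\ge c\lambda^{-1}r^{-n}\,\PP(\bx_\infty\in K\cap B,\ |\by_l-\by_\infty|\le r_l,\ \mathcal{G}_\lambda)\\
&\ge c\lambda^{-1}r^{-n}\,(c_0/2)\,\mu(K\cap B).
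\end{align*}
The last step uses the independence of $\by_l-\by_\infty$ and $\bx_\infty$ under $\PP$. This proves \eqref{lower} for almost every $y$.

So far the exceptional set of $y$ depends on the ball. Discard the exceptional sets for all rational radii and a countable dense set of centers. The inequalities for all other balls follow, with a larger constant.
\end{proof}

To remove $K$ from these inequalities we use a form of the maximal inequality that holds without doubling.

\begin{lemma}\label{maximal}
Let $\nu,\nu'$ be finite measures on $X$. For $\nu$-almost every $x$ there is $C$ such that $\nu'(B(x,r))\le C\nu(B(x,5r))$ for all $0<r\le1$.
\end{lemma}

\begin{proof}
By the $5r$-covering theorem \cite[Theorem 1.2]{He01}, the set on which this fails for a given $C$ is covered by balls $B(x_j,5r_j)$, where the $B(x_j,r_j)$ are disjoint and $\nu(B(x_j,5r_j))<C^{-1}\nu'(B(x_j,r_j))$. Its measure is thus at most $\nu'(X)/C$.
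\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
Let $K$ be as in Proposition \ref{uniform}. Apply Lemma \ref{maximal} to $(\nu,\nu')=(\mu|_K,\mu)$, and for each $y$ to $(\nu,\nu')=(\mu_y|_K,\mu_y+\sigma_y)$. It is enough to test rational radii, so the exceptional sets are jointly Borel. Hence, for $\mu$-almost every $x\in K$ and $y=\phi(x)$, there is $C$ such that, for $r\le1$,
\begin{align*}
\mu(B(x,r))&\le C\mu(K\cap B(x,5r)),\\
(\mu_y+\sigma_y)(B(x,r))&\le C\mu_y(K\cap B(x,5r)).
\end{align*}
The second inequality and \eqref{upper} give the upper bound in \eqref{producteq}, for both $\mu_y$ and $\sigma_y$. The first and \eqref{lower} give the lower bound for $\sigma_y$. The second then transfers that lower bound to $\mu_y$.
\end{proof}

Note that we have proved \eqref{producteq} for $\sigma_{\phi(x)}$ as well, at almost every $x\in K$.

\section{Proof of Theorem \ref{main} and Corollary \ref{hdim}}\label{mainproof}

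\subsection{Blow-ups of the chart}
We use three known facts about a complete Lipschitz differentiability space with an $n$-dimensional chart $(U,\phi)$.
\begin{enumerate}[(a)]
\item Porous sets are null, $\limsup_{r\to0}\mu(B(x,2r))/\mu(B(x,r))<\infty$ almost everywhere, and closed subsets of positive measure are Lipschitz differentiability spaces with the restricted charts \cite{BS13}. In particular, the Lebesgue density theorem holds.
\item $U$ is a countable union of Borel sets on which $\mu$ has $n$ $\phi$-independent Alberti representations \cite[Theorem 6.6]{Ba15}.
\item If $X$ is doubling as a metric space, then for almost every $x\in U$ there is a normed space $E_x=(\R^n,\|\cdot\|_x)$ with the following property \cite[Theorem 1.11]{CKS16}. Every sequence of scales $r\to0$ has a subsequence along which $(X,r^{-1}d,x,r^{-1}(\phi-\phi(x)))$ converges to a limit $(Y,d,o,f)$, where $f\colon Y\to E_x$ is a \emph{metric submersion}. This means that $f$ is $1$-Lipschitz and that, for all $a\in Y$ and $v\in E_x$, there is $b\in f^{-1}(v)$ with $d(a,b)=\|f(a)-v\|_x$.
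\end{enumerate}

Apply Proposition \ref{uniform} to the restriction of $\mu$ to a bounded piece from (b), and let $K$, $\mu_y$, $\sigma_y$ be as there. By (a), we may shrink $K$ so that $\mu$ is uniformly doubling on small balls centered in $K$. Then $K$ is a doubling metric space. Let $K'\subseteq K$ be a compact set of positive measure such that
\begin{equation}\label{dense}
\mu(K\cap B(z,r))\ge\tfrac12\mu(B(z,r))
\end{equation}
for all $z\in K'$ and all $r$ below a fixed threshold. Countably many such sets $K'$ cover almost all of $U$, so it suffices to consider almost every $x\in K'$. Put
$$\Theta(x,r)=r^{-n}\mu(B(x,r)).$$
By Section \ref{productproof} and doubling, for almost every $x\in K'$ and all small $r$,
\begin{equation}\label{comparable}
\mu_{\phi(x)}(B(x,r))\asymp\sigma_{\phi(x)}(B(x,r))\asymp\Theta(x,r).
\end{equation}
Here and in the rest of this section, constants may depend on $x$.

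Since porous sets are null, almost every $x\in K'$ satisfies $\dist(z,K')=o(d(z,x))$ as $z\to x$. At such points $X$ and $K'$ have the same blow-ups. Applying (c) to $K'$, we see that the conclusion of (c) holds for $X$.

\begin{lemma}\label{flatness}
There is $\epsilon_n>0$ such that, for almost every $x\in K'$ and all $\epsilon,\kappa>0$, the following hold for all sufficiently small $r$.
\begin{enumerate}[\normalfont(i)]
\item If $\alpha(x,r)>\epsilon$, then there are $p,p'\in K'\cap B(x,4r)$ with $d(p,p')\ge\epsilon r/2$ and $|\phi(p)-\phi(p')|\le\kappa\,d(p,p')$.
\item If some $p\in X$ has $\phi(p)=\phi(x)$ and $r/2\le d(p,x)<r$, then $\alpha(x,r)>\epsilon_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that this fails along a sequence of scales, and pass to a blow-up $(Y,d,o,f)$. Any two points of $\overline B(o,3)$ in the same fiber of $f$ are at distance at most $\epsilon/2$, since otherwise we could approximate them by a pair $p,p'$. Given $a,b\in\overline B(o,1)$, choose $b'$ in the fiber of $b$ with $d(a,b')=\|f(a)-f(b)\|_x\le2$. Then $d(b,b')\le\epsilon/2$, and so
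$$\|f(a)-f(b)\|_x\le d(a,b)\le\|f(a)-f(b)\|_x+\epsilon/2.$$
Also, $f$ maps $B(o,1)$ onto the open unit ball of $E_x$. Thus the map $\phi-\phi(x)$ shows that $\alpha(x,r)\le\epsilon/2+o(1)$ along the sequence, a contradiction.

(ii) By (c), the map $\phi-\phi(x)\colon B(x,r)\to E_x$ is $1$-Lipschitz up to an additive error $o(r)$. For $s\in\{1/5,1\}$, the image of $B(x,sr)$ comes within $o(r)$ of every point of $B_{E_x}(0,sr)$. If no $\epsilon_n$ works, there is a sequence of counterexamples in which these relative errors and $\alpha(x,r)$ all tend to zero. By compactness of the family of $n$-dimensional normed spaces and the Arzel\`a--Ascoli theorem, we obtain in the limit two such spaces $E,E'$, a $1$-Lipschitz map $f\colon\overline B_E(0,1)\to E'$, and a point $p$ with $\|p\|\ge1/2$, such that
$$f(0)=f(p)=0,\qquad f(\overline B_E(0,s))\supseteq\overline B_{E'}(0,s)\quad\text{for }s\in\{1/5,1\}.$$
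Every value of $f$ on $B_E(p,1/5)$ is also taken on the disjoint set $\overline B_E(0,1/5)$. Hence $f$ maps $\overline B_E(0,1)\setminus B_E(p,1/5)$ onto the unit ball of $E'$. This is impossible, because $f$ does not increase $\HH^n$, and the unit balls of all $n$-dimensional normed spaces have the same $\HH^n$-measure \cite[Lemma 6]{Ki94}.
\end{proof}

\subsection{Counting scales}
By doubling, it suffices to prove Theorem \ref{main} for $r=2^{-m}$ with $m$ large.

\emph{The second inequality.} Let $k$ be large. If $\alpha(x,2^{-k})\le\epsilon_n$, then Lemma \ref{flatness}(ii) shows that $B(x,2^{-k})$ and $B(x,2^{-k-1})$ have the same $\mu_{\phi(x)}$-measure. For all other $k$, the ratio of these measures is bounded, by \eqref{comparable} and doubling. Using \eqref{comparable} once more, for $\epsilon\le\epsilon_n$ we get
$$\log\frac1{\Theta(x,2^{-m})}\le C\bigl(1+N_{\epsilon_n}(x,2^{-m})\bigr)\le C\bigl(1+N_\epsilon(x,2^{-m})\bigr).$$

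\emph{The first inequality.} Let $\kappa=1/(2C_K)$. Call $k$ a \emph{branching scale} of $z\in K$ if there is $z'\in K'$ with
$$2^{-k}\le d(z,z')<2^{-k+1},\qquad|\phi(z)-\phi(z')|\le\kappa2^{-k}.$$
Let $b(z,m)$ be the number of branching scales of $z$ in $[0,m]$.

Let $x\in K'$ be typical, let $k$ be a large branching scale of $x$ with witness $z'$, and put $r=2^{-k-1}$. Apply \eqref{lower} at $z'$, with radius $r/C_K$ and $y=\phi(x)$. With \eqref{dense}, doubling and \eqref{comparable}, this gives
$$\sigma_{\phi(x)}(B(z',r))\ge c\,\Theta(x,r)\ge c'\sigma_{\phi(x)}(B(x,r)).$$
The ball $B(z',r)$ lies in $B(x,8r)\setminus B(x,r)$. Hence
$$\sigma_{\phi(x)}(B(x,8r))\ge(1+c')\,\sigma_{\phi(x)}(B(x,r)).$$
Iterating over the branching scales in each residue class modulo $3$, and using \eqref{comparable}, we obtain
\begin{equation}\label{branching}
b(x,m)\le C\Bigl(1+\log^+\frac1{\Theta(x,2^{-m})}\Bigr).
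\end{equation}

It remains to compare $N_\epsilon$ with $b$. By monotonicity we need only consider countably many $\epsilon$, so fix one. The difficulty is that the pair given by Lemma \ref{flatness}(i) need not be close to $x$.

Suppose that $k$ is large and $\alpha(x,2^{-k})>\epsilon$. Take $p,p'$ from Lemma \ref{flatness}(i), with $\kappa/8$ in place of $\kappa$. There is $\tau\in(0,1)$, depending only on $\epsilon$, $\kappa$ and $\LIP(\phi)$, such that every $z\in B(p,\tau2^{-k})$ satisfies
$$d(z,p')\ge\tfrac12d(p,p'),\qquad|\phi(z)-\phi(p')|\le\tfrac\kappa2\,d(z,p').$$
So, for an integer $k_1=k_1(\epsilon)$,
\begin{equation}\label{hole}
\text{every point of }K\cap B(p,\tau2^{-k})\text{ has a branching scale in }[k-k_1,k+k_1].
\end{equation}

We now use the adjacent dyadic systems of Hyt\"onen and Kairema \cite[Theorem 4.1]{HK12}. After reindexing, they give a constant $C_2$ and finitely many refining sequences $(\mathcal{D}^t_k)_{k\geq0}$ of Borel partitions of $K$ with two properties. Members of $\mathcal{D}^t_k$ have diameter at most $C_22^{-k}$, and every ball in $K$ of radius $5\cdot2^{-k}$ lies in a member of $\mathcal{D}^t_k$ for some $t$.

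Call $Q\in\mathcal{D}^t_k$ \emph{marked} if it contains a set $K\cap B(p,\tau2^{-k})$ with $p\in K'$ that satisfies \eqref{hole}. We have just shown that, if $k$ is large and $\alpha(x,2^{-k})>\epsilon$, then $x$ lies in a marked member of some $\mathcal{D}^t_k$.

Choose $k_2$ with $C_22^{-k_2}<\tau/2$. For each marked $Q$, fix such a point $p$, and let $H_Q$ be the union of the members of $\mathcal{D}^t_{k+k_2}$ that meet $B(p,\tau2^{-k-1})$. Then $H_Q\subseteq K\cap B(p,\tau2^{-k})\subseteq Q$. By \eqref{dense} and doubling, $\mu(H_Q)\ge c\mu(Q)$ for large $k$. Let $H^t_k$ be the union of the sets $H_Q$ over all marked $Q\in\mathcal{D}^t_k$.

L\'evy's extension of the Borel--Cantelli lemmas \cite[Theorem 12.15]{Wi91} implies that events $E_j\in\mathcal{F}_j$ in a filtered probability space almost surely satisfy
$$\sum_{j\le m}\PP(E_j\mid\mathcal{F}_{j-1})\le2\sum_{j\le m}1_{E_j}+O(1)\quad\text{as }m\to\infty.$$
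Apply this to the normalized measure $\mu|_K$, the partitions $\mathcal{D}^t_k$ and the events $H^t_k$, separately for each $t$ and each residue class of $k$ modulo $k_2$. For almost every $x\in K'$ we find that
$$N_\epsilon(x,2^{-m})\le C+C\sum_t\#\{k\le m:x\in H^t_k\}\le C\bigl(1+b(x,m+k_1)\bigr),$$
where the last step uses \eqref{hole}. Together with \eqref{branching} and doubling, this completes the proof of Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{hdim}]
At almost every $x\in U$, the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\to0$ are at most the Hausdorff and packing dimensions of $U$, respectively. The assertions about $N_\epsilon$ therefore follow from Theorem \ref{main}. In particular, there are $r_j\to0$ with $\alpha(x,r_j)\le1/j$. After rescaling $X$ by $\sqrt j/r_j$, the ball of radius $\sqrt j$ about $x$ is $O(1/\sqrt j)$-close to a ball in an $n$-dimensional normed space. A subsequence of these normed spaces converges, and the limit is a tangent of $X$ at $x$.
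\end{proof}

\section{Additional corollaries and examples}\label{additional}

\subsection{Dimension and measure of fibers}
Taking logarithms in \eqref{producteq}, or letting $r\to0$ there, gives the following.

\begin{cor}
In Theorem \ref{product}, for $\mu$-almost every $x$:
\begin{enumerate}[\normalfont(i)]
\item the lower and upper local dimensions of $\mu$ at $x$ exceed those of $\mu_{\phi(x)}$ by exactly $n$;
\item $\mu$ has positive upper $n$-density at $x$ if and only if it has positive lower $n$-density at $x$, if and only if $\mu_{\phi(x)}(\{x\})>0$.
\end{enumerate}
\end{cor}

The equivalence of the two density conditions in (ii) is due to Bate and Weigt \cite{BW}. The next statement applies, in particular, to bounded pieces of $n$-dimensional charts in Ahlfors $s$-regular Lipschitz differentiability spaces.

\begin{cor}
Let $s\ge n$, and let $S\subseteq X$ be a Borel set with $\HH^s(S)<\infty$ such that $\HH^s|_S$ has $n$ $\phi$-independent Alberti representations. A Borel set $S'\subseteq S$ is $\HH^s$-null if and only if $\HH^{s-n}(S'\cap\phi^{-1}(y))=0$ for almost every $y\in\R^n$.
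\end{cor}

\begin{proof}
The ``only if'' part is Eilenberg's inequality; see \cite{EH21}. For the converse, $\mu=\HH^s|_S$ has finite upper $s$-density almost everywhere \cite[2.10.19]{Fe69}. By \eqref{producteq}, for almost every $y$ the measure $\mu_y$ has finite upper $(s-n)$-density $\mu_y$-almost everywhere. Hence $\mu_y\ll\HH^{s-n}$, and $\mu(S')=\int\mu_y(S')\,dy=0$.
\end{proof}

\subsection{Sparse diamond spaces}\label{examples}
The following variant of the diamond graphs of Laakso and Lang--Plaut \cite{LP01} shows that Corollary \ref{hdim} cannot be strengthened to rectifiability of the chart, or to uniform rectifiability of all tangents.

Fix an infinite set $I\subseteq\mathbb{N}$, and let $X_0=[0,1]$ with Lebesgue measure. To obtain the graph $X_k$ from $X_{k-1}$, cut every edge into four equal edges. If $k\in I$, also replace the path formed by the two middle edges with two copies of it that have the same endpoints, each carrying half of its measure. This is an admissible inverse system in the sense of Cheeger and Kleiner. Its limit $(X,d,\mu)$ is therefore a PI space whose charts are one-dimensional \cite{CK15}.

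We have $\mu(B(x,4^{-k}))\asymp4^{-k}2^{-b_k(x)}$. Here $b_k(x)$ counts the $j\in I\cap[1,k]$ for which the $j$th base-four digit of the image of $x$ in $X_0$ is $1$ or $2$. Put $I_k=\#(I\cap[1,k])$. By the law of large numbers, $b_k(x)/I_k\to1/2$ almost everywhere. Theorem \ref{main} then gives
$$1+N_\epsilon(x,4^{-k})\asymp1+I_k$$
for small $\epsilon$ and almost every $x$. So the number of non-flat scales can tend to infinity at any prescribed rate of the form $I_k$.

Now let $I$ have density zero but contain arbitrarily long intervals. The graph $X_k$ has $4^k(3/2)^{I_k}$ edges, so $X$ has Hausdorff and packing dimension $1$, and Corollary \ref{hdim} applies. On the other hand, $\mu(B(x,r))/r\to0$ almost everywhere. Thus $\mu$ vanishes on all sets of finite $\HH^1$-measure, and in particular on all rectifiable sets.

Finally, if $k+1,\dots,k+h\in I$, then every ball of radius $C4^{-k}$ contains $6^j$ points that are $4^{-k-j}$-separated, for each $j\le h$. Letting $h\to\infty$, we see that every point of $X$ has a tangent that is not Ahlfors $1$-regular, and hence not uniformly rectifiable. Products of $X$ with $[0,1]^{n-1}$ give examples in every dimension.

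\end{document}
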